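\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\odd}{\mathsf{odd}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\deg}{\mathop{\mathsf{deg}}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reaching $3/2$ for Bounded-Degree Path and Subset\\ Traveling Salesman Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounded-degree traveling salesman path problem (BDTSPP) asks for a cheapest $s$-$t$ walk that visits every vertex of a weighted graph and has degree at most $b_v$ at each vertex $v$. Lee, Kwak, and An recently gave an algorithm with cost ratio $5/3$ and additive degree violation $+4$. We improve both guarantees, to $3/2$ and $+2$. The degree violation is optimal unless $\mathrm{P}=\mathrm{NP}$.

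We also improve the subset versions, in which only given terminals must be visited. For the circuit version we achieve cost ratio $3/2$ with violation $+2$, except that a non-terminal with $b_v=2$ may receive degree $6$. In particular this is a $(3/2,+4)$-approximation, which dominates all previously known trade-offs. For the path version we obtain a $(3/2+\epsilon,+4)$-approximation, improving on $(11/5,+6)$ and $(2,+8)$. Both results rest on a new iterative relaxation algorithm, which turns Steiner vertices into tree nodes as their fractional load grows. It also yields a $(2,+2)$-approximation for the bounded-degree Steiner tree problem.
\end{abstract}

\section{Introduction}

The Christofides-Serdyukov algorithm~\cite{christofides,serdyukov} approximates the traveling salesman problem (TSP) within $3/2$ by adding a parity-correcting join to a spanning tree. For the path version its ratio is only $5/3$~\cite{hoogeveen}, and it took until the work of Zenklusen~\cite{zenklusen} to reach $3/2$ there. Friggstad and Mousavi~\cite{fm} began the study of TSP under degree bounds, which limit how often the salesman may pass through each vertex. Feasibility is then NP-hard, so one looks for \emph{$(\alpha,+k)$-approximation algorithms}. On a feasible instance, such an algorithm returns in polynomial time a walk of cost at most $\alpha\cdot\OPT$ that exceeds each degree bound by at most $k$. By parity, $k=2$ is the best one can hope for.

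The best known guarantees are mostly due to Lee, Kwak, and An~\cite{lka}. When all vertices must be visited, they obtain $(3/2,+2)$ for circuits and $(5/3,+4)$ for paths. In the subset problems, only a set of terminals must be visited. For subset circuits, $(5/3,+4)$~\cite{fm}, $(14/9,+6)$~\cite{lka}, and $(3/2,+8)$~\cite{fm} are known. For subset paths, $(11/5,+6)$ and $(2,+8)$ are known~\cite{lka}.

Our first result closes the gap between paths and circuits.

\begin{theorem}\label{thm:path}
The bounded-degree traveling salesman path problem has a $(3/2,+2)$-approximation algorithm.
\end{theorem}

The proof combines Zenklusen's dynamic program with the tree lemma of~\cite{lka}. The dynamic program splits the vertex set into disjoint parts, so every degree bound can be enforced within one part. Its parity correction vector is an average of two degree-feasible vectors and uses no tree edges. This is what saves two units of degree.

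The subset problems have a further difficulty. A Steiner tree may have odd degree at a vertex that the optimal walk never visits, and then half of the optimal walk does not pay for the join. Our main tool is a tree that carries a reserve for such vertices, whichever they turn out to be.

\begin{lemma}[Informal]\label{lem:informal}
One can compute a Steiner tree $F$ with the following property. For every set $Y$ containing the terminals, $F$ extends to a multigraph of cost at most $\OPT$ whose degrees are even outside $Y$ and at most about $b_v/2+2$ on $Y$.
\end{lemma}

We apply this with $Y$ the vertex set of an optimal walk. The algorithm never needs to know $Y$, because it computes the join exactly.

\begin{theorem}\label{thm:subset}
For the bounded-degree subset traveling salesman problem, one can compute in polynomial time a closed walk of cost at most $\frac32\OPT$ that has degree at most $b_v+2$ at every terminal $v$ and at most $\max\{b_v+2,6\}$ at every non-terminal $v$. This is a $(3/2,+4)$-approximation in general, and a $(3/2,+2)$-approximation if no non-terminal has $b_v=2$.
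\end{theorem}

\begin{theorem}\label{thm:subsetpath}
For every fixed $\epsilon>0$, the bounded-degree subset traveling salesman path problem has a $(3/2+\epsilon,+4)$-approximation algorithm.
\end{theorem}

These results stop short of a uniform $(3/2,+2)$ guarantee in two places: non-terminals with $b_v=2$ in Theorem~\ref{thm:subset}, and the $\epsilon$ and $+4$ in Theorem~\ref{thm:subsetpath}. We do not know whether these losses are necessary.

\paragraph*{Related work.}
Following Goemans~\cite{goemans}, Singh and Lau~\cite{sl} showed how to find a spanning tree of at most optimal cost with degree violation $+1$. Kir\'aly, Lau, and Singh~\cite{kls} extended this to matroid bases, and we use their counting argument. For Steiner trees, and even Steiner forests, Lau and Singh~\cite{ls} gave an LP-relative $(2,+3)$-approximation. Corollary~\ref{cor:steiner} improves this to $(2,+2)$ for trees, relative to the integral optimum. Treating Steiner vertices according to their fractional degree, and spending redundant edges on parity, are ideas from~\cite{fm,lka}. Comparing against an integral optimum and giving the join the residual degree bounds both follow~\cite{lka}.

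Dynamic programs over cuts were used for path problems by Blum et al.~\cite{blum}, Traub and Vygen~\cite{tv}, and Zenklusen~\cite{zenklusen}. Our proof of Theorem~\ref{thm:subsetpath} follows the boosting scheme of Traub, Vygen, and Zenklusen~\cite{tvz}, who reduced path TSP to TSP. Li~\cite{li} recently gave another such reduction, which enumerates cuts with the help of a cheap reference solution, as we do. These reductions do not address degree bounds, which force us to divide the Steiner vertices among the subproblems. Without degree bounds, ratios slightly below $3/2$ are known~\cite{kko,tvz}; we do not obtain such a ratio here.

\section{Preliminaries}

\subsection{Problems, Notation, and an LP Relaxation}

An instance consists of a graph $G=(V,E)$, costs $c\in\mathbb{Q}_{\ge0}^E$, \emph{terminals} $X\subseteq V$, endpoints $s,t\in X$, and positive integers $b_v$ for $v\in V$. The bound $b_v$ is odd if and only if $v\in\{s\}\triangle\{t\}$. A \emph{tour} is an $s$-$t$ walk that visits all terminals. We identify a walk with its multiset of edges. A tour $H$ is \emph{feasible} if $\deg_H(v)\le b_v$ for all $v$, and $\OPT$ is the least cost of a feasible tour. Throughout, the input is assumed feasible and $H^*$ is an optimal tour.

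The case $s=t$ is the subset circuit problem (BDSTSP), and the case $s\ne t$ is the subset path problem (BDSTSPP). BDTSPP is the case $s\neq t$ and $X=V$. This agrees with the definitions in~\cite{lka}, since two copies of an edge that is used three or more times can be discarded.

We write $\chi_F$ for the incidence vector of a multiset $F$ and $\odd(F)$ for its set of odd-degree vertices. For $x\in\mathbb{R}^E$, let $x(F):=\sum_{e\in F}x_e$ and $c(x):=\sum_e c_ex_e$. An \emph{$s$-$t$ cut} is a set $C$ with $s\in C\subseteq V\setminus\{t\}$. A set $S$ is \emph{$T$-odd} if $|S\cap T|$ is odd. For $X=V$ we use the relaxation
\begin{equation}\label{lp:path}
\begin{array}{lll}
\text{minimize} & c(x)\\
\text{subject to} & x(\delta(S))\ge1, & \forall S\subseteq V \text{ separating $s$ and $t$},\\
& x(\delta(S))\ge2, & \forall\, \emptyset\ne S\subsetneq V \text{ not separating $s$ and $t$},\\
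& x(\delta(v))\le b_v, & \forall v\in V,\\
& x\ge0.
\end{array}
\end{equation}

\paragraph*{Bounded-degree spanning trees.}
We use two known results.

\begin{lemma}[Singh and Lau~\cite{sl}]\label{lem:sl}
Suppose that a graph has a spanning tree $F^*$ with $\deg_{F^*}(v)\le B_v$ for all $v$, where the $B_v$ are given integers. Then one can find in polynomial time a spanning tree $F$ with $c(F)\le c(F^*)$ and $\deg_F(v)\le B_v+1$ for all $v$.
\end{lemma}

\begin{lemma}[{Lee, Kwak, and An~\cite[Section~3.1]{lka}}]\label{lem:lka}
A connected multigraph $H$ with at most two odd-degree vertices has a spanning tree $F$ with $\deg_F(v)\le\lfloor\deg_H(v)/2\rfloor+1$ for all $v$.
\end{lemma}

\paragraph*{Bounded-degree $T$-joins.}
Let $r_v$ be nonnegative integers that are odd exactly for $v\in T$. A cheapest $T$-join $J\subseteq E$ with $\deg_J(v)\le r_v$ for all $v$ can be found in polynomial time. It exists and costs at most $c(w)$ whenever some $w\ge0$ satisfies $w(\delta(v))\le r_v$ for all $v$ and $w(\delta(S))\ge1$ for all $T$-odd $S$; see~\cite[Theorem~36.8]{schrijver} and~\cite[Theorem~8]{fm}. We use this in the following form.

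\begin{lemma}[Completion]\label{lem:complete}
Let $F$ be a tree in $G$ containing $X$, let $T:=\odd(F)\triangle\{s\}\triangle\{t\}$, and let $\beta_v\equiv b_v\pmod 2$ be integers. Suppose that some $w\in\mathbb{R}^E_{\ge0}$ satisfies
\[
w(\delta(S))\ge1\ \text{ for all $T$-odd $S$},\qquad \deg_F(v)+w(\delta(v))\le\beta_v\ \text{ for all $v$}.
\]
Then, without knowing $w$, we can compute in polynomial time a tour of cost at most $c(F)+c(w)$ that has degree at most $\beta_v$ at each $v$.
\end{lemma}

\begin{proof}
The number $r_v:=\beta_v-\deg_F(v)$ is nonnegative, and it is odd exactly for $v\in T$. Compute a cheapest $T$-join $J$ with these bounds. Return an Eulerian $s$-$t$ walk of the component of $F\uplus J$ that contains $F$.
\end{proof}

\subsection{Chain Decompositions}

Let $s\ne t$. A \emph{chain decomposition} consists of $s$-$t$ cuts $C_1\subsetneq\dots\subsetneq C_m$, with $m\ge0$, and \emph{links} $e_1,\dots,e_m\in E$, as follows. Put $C_0:=\emptyset$ and $C_{m+1}:=V$, and call $V_i:=C_{i+1}\setminus C_i$ the $i$th \emph{part}. The link $e_i=t_{i-1}s_i$ joins $t_{i-1}\in V_{i-1}$ to $s_i\in V_i$, and we put $s_0:=s$ and $t_m:=t$.

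The $i$th \emph{piece} is the tuple $(C_i,C_{i+1},s_i,t_i)$. It determines, for each $v\in V_i$, the number $\mu_v\in\{0,1,2\}$ of links at $v$. Its \emph{residual instance} has graph $G[V_i]$, terminals $(X\cap V_i)\cup\{s_i,t_i\}$, endpoints $s_i,t_i$, and bounds $b_v-\mu_v$. These bounds have the required parities. A bound can be zero only at $s_i=t_i$, and then the residual instance is trivial or infeasible.

A tour \emph{follows} the decomposition if it consists of an $s_0$-$t_0$ walk in $G[V_0]$, the link $e_1$, an $s_1$-$t_1$ walk in $G[V_1]$, and so on.

\begin{lemma}\label{lem:dp}
Let $\cC$ be a given family of $s$-$t$ cuts and let $\kappa\ge0$. Suppose that each piece has a value in $[0,\infty]$ that is computable in polynomial time. Then we can find in polynomial time a chain decomposition with cuts from $\cC$ that minimizes the total value of its pieces plus $\kappa$ times the cost of its links.
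\end{lemma}

\begin{proof}
Chain decompositions are the source-sink paths of an acyclic digraph whose inner nodes are the pairs $(C,e)$ with $C\in\cC$ and $e\in\delta(C)$, and whose arcs are the pieces. Compute a shortest path.
\end{proof}

\section{Bounded-Degree Traveling Salesman Path Problem}\label{sec:path}

In this section $X=V$ and $s\ne t$.

\paragraph*{Algorithm description.}
Compute an optimal solution $x^*$ to~\eqref{lp:path} and let
\[
\cB:=\{B : B\text{ is an $s$-$t$ cut with }x^*(\delta(B))<3\}.
\]
After adding an edge $st$ of weight $1$, every cut has weight at least $2$ and the members of $\cB$ have weight less than $4$. Hence $\cB$ has polynomial size and can be listed in polynomial time~\cite{nni}.

For each possible piece $(C,C',s',t')$ with $C,C'\in\cB\cup\{\emptyset,V\}$, put $V':=C'\setminus C$ and compute two objects.
\begin{itemize}
\item A spanning tree $F'$ of $G[V']$, by Lemma~\ref{lem:sl} with the bounds $B_v:=\lfloor b_v/2\rfloor+1-\mu_v$.
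\item An optimal solution $y'$ to~\eqref{lp:path} for the residual instance, with the additional constraints
\begin{equation}\label{eq:three}
y'(\delta(B\cap V'))\ge3\qquad\text{for all $B\in\cB$ with } C\cup\{s'\}\subseteq B\subseteq C'\setminus\{t'\}.
\end{equation}
\end{itemize}
The value of the piece is $c(F')+\frac14c(y')$. It is $\infty$ if the LP is infeasible or no tree with degrees at most $B_v+1$ is returned.

Apply Lemma~\ref{lem:dp} with $\cC=\cB$ and $\kappa=5/4$. Let $F$ be the union of the links and the trees of the chosen pieces. Output the tour given by Lemma~\ref{lem:complete} with $\beta_v:=b_v+2$.

\paragraph*{Algorithm analysis.}
Let $C_1,\dots,C_m$ be the chosen cuts. Let $y\in\mathbb{R}^E$ be the sum of the vectors $y'$ of the chosen pieces and the incidence vectors of the links. The minimum found by Lemma~\ref{lem:dp} is $c(F)+\frac14c(y)$.

\begin{lemma}\label{lem:value}
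The minimum is finite, and $c(F)+\frac14c(y)\le\frac54\OPT$.
\end{lemma}

\begin{proof}
An $s$-$t$ cut that $H^*$ crosses exactly once is the vertex set of a prefix of $H^*$. So all the cuts in $\cB$ with this property, together with their crossing edges, form a chain decomposition that $H^*$ follows. We bound its value.

Within each piece, the restriction of $\chi_{H^*}$ is feasible for~\eqref{lp:path}. It also satisfies~\eqref{eq:three}: a cut $B$ appearing there is not in the chain, so $H^*$ crosses it at least three times, and all these crossings lie inside the piece.

Let $F^*$ be the spanning tree of $H^*$ given by Lemma~\ref{lem:lka}. It contains all the links, since they are bridges of $H^*$. It therefore restricts to a spanning tree of each part, with degrees at most $\lfloor b_v/2\rfloor+1-\mu_v$. Hence this decomposition has value at most $c(F^*)+\frac14c(H^*)\le\frac54\OPT$.
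\end{proof}

\begin{lemma}\label{lem:good}
The vector $y$ is feasible for~\eqref{lp:path}, and $y(\delta(B))\ge3$ for every $B\in\cB\setminus\{C_1,\dots,C_m\}$.
\end{lemma}

\begin{proof}
The degree constraints hold by construction. Let $\emptyset\ne S\subsetneq V$ and consider the sequence $s_0,t_0,s_1,t_1,\dots,s_m,t_m$. Each consecutive pair separated by $S$ contributes at least $1$ to $y(\delta(S))$, through its piece or its link. Each part $V_i$ that is split by $S$, with $s_i$ and $t_i$ on the same side, contributes at least $2$. These contributions come from disjoint edge sets.

If $S$ does not separate $s$ and $t$, the number of separated pairs is even. If it is zero, some part is split. In both cases $y(\delta(S))\ge2$.

If $S$ is an $s$-$t$ cut, the number of separated pairs is odd, so $y(\delta(S))\ge1$. Moreover $y(\delta(S))\ge3$ unless exactly one pair is separated and no other part is split. If that pair is a link $e_i$, then $S=C_i$. Otherwise $C_i\cup\{s_i\}\subseteq S\subseteq C_{i+1}\setminus\{t_i\}$ for some $i$, and~\eqref{eq:three} applies when $S\in\cB$.
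\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We check the hypotheses of Lemma~\ref{lem:complete} for $w:=\frac14(x^*+y)$. Let $S$ be $T$-odd. If $S$ does not separate $s$ and $t$, then $w(\delta(S))\ge\frac14(2+2)=1$.

Otherwise we may assume that $S$ is an $s$-$t$ cut. Since $S$ is $T$-odd, $F$ crosses it an even number of times. As $F$ crosses each $C_i$ exactly once, $S$ is not one of the chosen cuts. So either $x^*(\delta(S))\ge3$ or, by Lemma~\ref{lem:good}, $y(\delta(S))\ge3$. The other of the two values is at least $1$, and hence $w(\delta(S))\ge1$.

For every vertex $v$,
\[
\deg_F(v)+w(\delta(v))\le\left(\left\lfloor\frac{b_v}2\right\rfloor+2\right)+\frac{b_v}2\le b_v+2.
\]
Finally, Lemma~\ref{lem:value} gives $c(F)+c(w)\le\frac54\OPT+\frac14c(x^*)\le\frac32\OPT$.
\end{proof}

A violation below $+2$ would mean no violation at all, by parity. It would therefore decide whether $G$ has a Hamiltonian $s$-$t$ path.

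\section{Bounded-Degree Subset Traveling Salesman Problems}

We assume $|X|\ge2$, since the problems are trivial otherwise. Define
\[
\hat b_v:=\begin{cases} b_v, & v\in X,\\ \max\{b_v,4\}, & v\notin X.\end{cases}
\]

\subsection{A Low-Degree Steiner Tree with a Parity Reserve}

The following is the precise form of Lemma~\ref{lem:informal}.

\begin{lemma}\label{lem:tree}
Given an instance of BDSTSP or BDSTSPP, we can compute in polynomial time a tree $F$ in $G$ containing $X$ with the following property. For every $Y$ with $X\subseteq Y\subseteq V$, there is a multiset $D$ of edges such that
\begin{itemize}
\item $c(F)+c(D)\le\OPT$;
\item $\odd(F\uplus D)\subseteq Y$;
\item $\deg_{F\uplus D}(v)\le\lfloor\hat b_v/2\rfloor+2$ for $v\in Y$, and $\deg_{F\uplus D}(v)\le\hat b_v/2+3$ for $v\notin Y$.
\end{itemize}
\end{lemma}

For $U\supseteq X$, a \emph{$U$-path} is a simple path of $G$ with two distinct ends in $U$ and no inner vertex in $U$. The algorithm maintains a set $U\supseteq X$ of \emph{nodes}, a set $A\subseteq U$ of \emph{active} nodes, and a list $\cP$ of $U$-paths, in which repetitions are allowed. We view $\cP$ as the edge set of a multigraph $\Gamma$ on $U$. Let $\Gamma/X$ be obtained by contracting $X$ to one vertex.

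Let $\mathbb{B}$ be the set of vectors $z=z^1+z^2\in[0,1]^{\cP}$, where $z^1$ and $z^2$ lie in the spanning tree polytopes of $\Gamma$ and $\Gamma/X$, respectively. Let $M$ be the union of the graphic matroids of these two graphs, whose rank functions we denote by $\rho_1$ and $\rho_2$. By the matroid union theorem~\cite[Chapter~42]{schrijver}, the rank of $\cS\subseteq\cP$ in $M$ is
\[
\min_{\cS'\subseteq\cS}\bigl(|\cS\setminus\cS'|+\rho_1(\cS')+\rho_2(\cS')\bigr).
\]
For $z\in\mathbb{B}$, this is at least $z(\cS)$, and $z(\cP)=\rho_1(\cP)+\rho_2(\cP)$. So if $\mathbb{B}$ is nonempty, it is the base polytope of $M$. The bases are then the disjoint unions $T_1\uplus T_2$ of a spanning tree $T_1$ of $\Gamma$ and a spanning tree $T_2$ of $\Gamma/X$. The first tree will become $F$, and the second will be the reserve.

For $v\notin U$, let $\load_z(v)$ be the sum of $z_P$ over the paths $P\in\cP$ through $v$. Put $k_v:=\lfloor b_v/2\rfloor+1$ for $v\in X$, and $k_v:=\hat b_v/2+2$ for $v\notin X$. We use the LP
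\begin{equation}\label{lp:tree}
\begin{array}{lll}
\text{minimize} & \sum_{P\in\cP}c(P)z_P\\
\text{subject to} & z\in\mathbb{B},\\
& z(\delta_\Gamma(v))\le k_v, & \forall v\in A,\\
& \load_z(v)\le\hat b_v/2, & \forall v\in V\setminus U.
\end{array}
\end{equation}

\paragraph*{Algorithm description.}
Start with $U=A=X$ and the list $\cP$ from Lemma~\ref{lem:init} below. In each iteration, compute an optimal extreme point $z$ of~\eqref{lp:tree}, delete the paths with $z_P=0$, and apply the first rule that fits.
\begin{enumerate}
\item If some $v\notin U$ has $\load_z(v)\ge2$, \emph{promote} $v$. That is, add $v$ to $U$ and to $A$, and replace each path through $v$ by its two \emph{halves}, obtained by cutting it at $v$.
\item If $z$ is integral, write $\cP=T_1\uplus T_2$ as above and return the union $F$ of the paths in $T_1$.
\item Otherwise, remove from $A$ a node $v$ with $|\delta_\Gamma(v)|\le k_v+1$.
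\end{enumerate}

\paragraph*{Algorithm analysis.}
The next three lemmas show that~\eqref{lp:tree} always has value at most $\OPT$ and that Rule~3 can be carried out.

\begin{lemma}\label{lem:init}
We can compute in polynomial time a list $\cP$ of $X$-paths for which~\eqref{lp:tree}, with $U=A=X$, has value at most $\OPT$.
\end{lemma}

\begin{proof}
When $U=X$, the set $\mathbb{B}$ is the spanning tree polytope of $\Gamma$. First let $\cP$ consist of all $X$-paths. Cut $H^*$ into \emph{segments} at every visit to a terminal. The segments with distinct ends form a connected multigraph on $X$ with at most two odd-degree vertices and with degrees at most $b_v$. By Lemma~\ref{lem:lka}, it has a spanning tree with degrees at most $k_v$. Shortcut the segments of this tree to $X$-paths. A non-terminal $v$ lies on at most $b_v/2$ of them, so the LP has value at most $\OPT$.

This LP can be solved in polynomial time. For each pair $u,u'$ of terminals, replace the path variables by a $u$-$u'$ flow whose inner vertices are non-terminals. Require the vector of flow values to lie in the spanning tree polytope of the complete graph on $X$ and to satisfy the degree constraints. Bound the total flow entering each non-terminal $v$ by $\hat b_v/2$. Decomposing an optimal solution into paths, and discarding cycles, gives a list of polynomial size.
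\end{proof}

\begin{lemma}\label{lem:promote}
A promotion keeps~\eqref{lp:tree} feasible and does not increase its value.
\end{lemma}

\begin{proof}
Let $v$ be promoted and let $\lambda:=\load_z(v)\ge2$. Choose a random base $T_1\uplus T_2$ with marginals $z$. Let $p_i$ be the number of paths of $T_i$ through $v$, so that $\mathbb{E}[p_1+p_2]=\lambda$. We turn $T_1$ and $T_2$ into spanning trees of the new graphs $\Gamma$ and $\Gamma/X$.

Suppose that $p_i\ge1$. Deleting these $p_i$ paths splits the tree $T_i$ into $p_i+1$ components, and each component is joined to $v$ by at least one of the $2p_i$ halves. Keep one such half per component. This gives a spanning tree. Call the other $p_i-1$ halves \emph{spare}. If $p_i=0$, then adding any one half to $T_i$ attaches $v$ as a leaf and gives a spanning tree.

Let $\sigma$ be the expected incidence vector of the spare halves of both trees, and let $q:=\Pr[p_1=0]+\Pr[p_2=0]$. Then
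\[
\|\sigma\|_1=\lambda-\Pr[p_1\ge1]-\Pr[p_2\ge1]=\lambda-2+q\ge q.
\]
Whenever $p_i=0$, attach $v$ by a half drawn from the distribution $\sigma/\|\sigma\|_1$. In expectation, these additions use each half $h$ at most $\sigma_h$ times.

Let $z'$ be the sum of the expected incidence vectors of the two new trees. Paths that were not cut keep their values. Each half of a path $P$ has value at most $z_P$, since it is kept or spare with total probability $z_P$. Hence $z'\le1$, so $z'$ lies in the new polytope $\mathbb{B}$. For the same reason, the cost, the degrees of the old nodes, and the remaining loads do not increase. The new tree $T_i$ has degree $p_i+1$ at $v$ in both cases, so
\[
z'(\delta_\Gamma(v))=\lambda+2\le\hat b_v/2+2=k_v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drop}
If Rules~1 and~2 do not apply, then some $v\in A$ has $|\delta_\Gamma(v)|\le k_v+1$.
\end{lemma}

\begin{proof}
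All loads are less than $2\le\hat b_v/2$, so no load constraint is tight. Thus $z$ is an extreme point of the base polytope intersected with the degree constraints, and the argument of~\cite{kls} applies. We include it for completeness.

Let $\cP_f\ne\emptyset$ be the set of paths with $0<z_P<1$. The tight rank constraints of a matroid are spanned by those of a chain. So there are tight sets $\cS_1\subset\dots\subset\cS_r$ and a set $A'\subseteq A$ of tight nodes such that the vectors $\chi_{\cS_j}$ and $\chi_{\delta_\Gamma(v)}$ for $v\in A'$, restricted to $\cP_f$, form a basis of $\mathbb{R}^{\cP_f}$. In particular, $r+|A'|=|\cP_f|$.

With $\cS_0:=\emptyset$, each set $(\cS_j\setminus\cS_{j-1})\cap\cP_f$ is nonempty and has integral $z$-value. Hence $r\le z(\cP_f)$, with equality only if $\cP_f\subseteq\cS_r$.

Suppose that every $v\in A'$ has $|\delta_\Gamma(v)|\ge k_v+2$. Then $\sum_{P\in\delta_\Gamma(v)}(1-z_P)\ge2$ for these nodes. Summing over $A'$ gives $|A'|\le|\cP_f|-z(\cP_f)$, with equality only if every path of $\cP_f$ has both ends in $A'$. Since $r+|A'|=|\cP_f|$, both inequalities are equalities. But then $\sum_{v\in A'}\chi_{\delta_\Gamma(v)}=2\chi_{\cS_r}$ on $\cP_f$, contradicting linear independence.
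\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Each vertex is promoted at most once and leaves $A$ at most once. The total number of edges on the paths in $\cP$ never grows, and we can separate over a matroid base polytope in polynomial time. So the algorithm runs in polynomial time.

By Lemmas~\ref{lem:init} and~\ref{lem:promote}, the final list $\cP=T_1\uplus T_2$ costs at most $\OPT$. Neither deleting nor cutting paths increases the number of path ends at an existing node. Hence $|\delta_\Gamma(v)|\le k_v+1$ holds at the end for every $v\in U$, active or not. Every vertex outside $U$ has integral load less than $2$, so it lies on at most one path. In particular, $F$ is a subdivision of $T_1$ and thus a tree in $G$.

Now fix $Y$. Root $T_2$ at the contracted vertex $X$, and let $P_u\in T_2$ join $u\in U\setminus X$ to its parent. Start with $D=\emptyset$ and process the nodes of $U\setminus X$ from the leaves upwards. Add $P_u$ to $D$ if $u\notin Y$ and the current degree of $u$ in $F\uplus D$ is odd.

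The cost bound is clear. Every node outside $Y$ ends with even degree, and every vertex outside $U$ has degree $0$ or $2$. A terminal has degree at most $k_v+1=\lfloor b_v/2\rfloor+2$. A node $v\in U\setminus X$ has degree at most $k_v+1=\hat b_v/2+3$. If such a node lies in $Y$, then $P_v$ is not used, so its degree is at most $\hat b_v/2+2$.
\end{proof}

\begin{corollary}\label{cor:steiner}
The bounded-degree Steiner tree problem has a $(2,+2)$-approximation algorithm.
\end{corollary}

\begin{proof}
Let $B_v$ be the degree bounds. Delete the non-terminals with $B_v\le1$, as no minimal Steiner tree uses them. A doubled optimal tree is a feasible tour for the BDSTSP instance with $b_v=\hat b_v=2B_v$. Apply Lemma~\ref{lem:tree} to this instance, with $Y=V$.
\end{proof}

\subsection{Bounded-Degree Subset Traveling Salesman Problem (BDSTSP)}\label{sec:subset}

\paragraph*{Algorithm description.}
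Compute the tree $F$ of Lemma~\ref{lem:tree}. Output the tour given by Lemma~\ref{lem:complete} with $\beta_v:=\hat b_v+2$.

\paragraph*{Algorithm analysis.}
Let $Y$ be the set of vertices visited by $H^*$, and let $D$ be the multiset that Lemma~\ref{lem:tree} provides for $Y$. The following holds for both circuits and paths.

\begin{lemma}\label{lem:sep}
Every $T$-odd set $S$ is crossed by $D$ or separates two vertices of $Y$.
\end{lemma}

\begin{proof}
If $D$ does not cross $S$, then $|S\cap\odd(D)|$ is even. So $S$ is $T'$-odd for $T':=T\triangle\odd(D)=\odd(F\uplus D)\triangle\{s\}\triangle\{t\}$. This set has even size and is contained in $Y$, so both $S$ and its complement meet $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Let $w:=\chi_D+\frac12\chi_{H^*}$. The closed walk $H^*$ crosses every cut that separates $Y$ at least twice. By Lemma~\ref{lem:sep}, $w(\delta(S))\ge1$ for all $T$-odd $S$. Moreover,
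\[
\deg_F(v)+w(\delta(v))\le
\begin{cases}
\hat b_v/2+2+b_v/2\le\hat b_v+2, & v\in Y,\\
\hat b_v/2+3\le\hat b_v+2, & v\notin Y.
\end{cases}
\]
Lemma~\ref{lem:complete} gives a tour with degrees at most $\hat b_v+2$ and cost at most $c(F)+c(D)+\frac12c(H^*)\le\frac32\OPT$.
\end{proof}

\subsection{Bounded-Degree Subset Traveling Salesman Path Problem (BDSTSPP)}

Let $s\ne t$. We may assume that $G$ is connected. Half of $H^*$ now fails to cover the cuts that $H^*$ crosses only once, and we first measure the cost of repairing this.

Form a digraph on $V$ that contains both orientations of every edge $e$, each of length $c_e$. For every step of $H^*$ from $u$ to $v$, add a \emph{backward} arc $(v,u)$ of length zero. Let $\pi(v)$ be the distance from $s$ to $v$ in this digraph, and let $\Delta:=\pi(t)\le\OPT$. Writing $d$ for the shortest-path distance in $(G,c)$, we have
\begin{equation}\label{eq:pi}
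|\pi(u)-\pi(v)|\le d(u,v)\ \text{ for all $u,v$},\qquad \pi\text{ is nondecreasing along }H^*.
\end{equation}

\begin{lemma}\label{lem:base}
We can compute in polynomial time a tour of cost at most $\frac32\OPT+\frac12\Delta$ with degrees at most $b_v+4$.
\end{lemma}

\begin{proof}
Compute $F$ by Lemma~\ref{lem:tree} and apply Lemma~\ref{lem:complete} with $\beta_v:=b_v+4$. Let $Y$ and $D$ be as in Section~\ref{sec:subset}. Take a shortest simple $s$-$t$ path in the digraph, and let $Q\subseteq E$ consist of the edges corresponding to its non-backward arcs. Then $c(Q)=\Delta$ and $\deg_Q(v)\le2$ for all $v$. Put
\[
w:=\chi_D+\tfrac12\chi_{H^*}+\tfrac12\chi_Q.
\]
A cut that separates $Y$ is crossed by $H^*$. If it is crossed only once, then one of its sides is an $s$-$t$ cut that no backward arc leaves, so $Q$ crosses it too. By Lemma~\ref{lem:sep}, $w(\delta(S))\ge1$ for all $T$-odd $S$.

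Since $\hat b_v\le b_v+2$, for $v\in Y$ we have
\[
\deg_F(v)+w(\delta(v))\le(b_v/2+3)+b_v/2+1=b_v+4.
\]
For $v\notin Y$, this sum is at most $(b_v/2+4)+1\le b_v+4$, because $b_v\ge2$. Finally, $c(F)+c(w)\le\frac32\OPT+\frac12\Delta$.
\end{proof}

When $\Delta$ is large, a constant fraction of an optimal tour can be recovered exactly. The proof of the next lemma is deferred to Appendix~\ref{app:cuts}.

\begin{lemma}\label{lem:cuts}
For every fixed integer $K\ge2$, we can compute in polynomial time a family $\cC$ of $s$-$t$ cuts with the following property. Some optimal tour follows a chain decomposition with cuts from $\cC$ such that the links, together with the subwalks in the parts disjoint from $X$, cost at least
\[
\frac4{K^2}\left(\Delta-\frac{22}K\OPT\right).
\]
\end{lemma}

\paragraph*{Algorithm description.}
Assume $\epsilon\le1/2$, and let $K:=\lceil22/\epsilon\rceil$ and $\eta:=4\epsilon/K^2$. We define algorithms $\mathsf{A}_0,\mathsf{A}_1,\dots$. Each of them returns a shortest $s$-$t$ path if $X=\{s,t\}$, which is feasible and optimal. Otherwise, each of them uses Theorem~\ref{thm:subset} if $s=t$. On the remaining instances they act as follows.

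The algorithm $\mathsf{A}_0$ is that of Lemma~\ref{lem:base}. The algorithm $\mathsf{A}_{j+1}$ applies Lemma~\ref{lem:dp} with $\kappa=1$ to the family of Lemma~\ref{lem:cuts}. The value of a piece is the cost of the tour that $\mathsf{A}_j$ finds for its residual instance, or $\infty$ if $\mathsf{A}_j$ finds no tour with violation at most $+4$. It concatenates the chosen tours and links, and returns the cheaper of this tour and the output of $\mathsf{A}_0$.

The final algorithm is $\mathsf{A}_j$ with $j=\lceil1/\eta\rceil$.

\paragraph*{Algorithm analysis.}
\begin{proof}[Proof of Theorem~\ref{thm:subsetpath}]
The recursion has constant depth, so the running time is polynomial. Each vertex belongs to exactly one part, so its degree in the concatenation is at most $(b_v-\mu_v)+4+\mu_v=b_v+4$.

The algorithm $\mathsf{A}_0$ has ratio at most $2$. Suppose that $\mathsf{A}_j$ has ratio at most $\alpha$, where $\alpha\ge3/2$. If $\Delta\le2\epsilon\,\OPT$, then $\mathsf{A}_0$ returns a tour of cost at most $(3/2+\epsilon)\OPT$.

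Otherwise, consider the decomposition in Lemma~\ref{lem:cuts}. The subwalks of its optimal tour are feasible for the residual instances. The links and the subwalks in parts disjoint from $X$ cost at least $\eta\,\OPT$, and the algorithm pays for them with ratio $1$. So the concatenation costs at most
\[
\alpha(1-\eta)\OPT+\eta\,\OPT\le(\alpha-\eta/2)\OPT.
\]
Thus $\mathsf{A}_{j+1}$ has ratio at most $\max\{3/2+\epsilon,\ \alpha-\eta/2\}$. After $\lceil1/\eta\rceil$ rounds, the ratio is at most $3/2+\epsilon$.
\end{proof}

\appendix

\section{Deferred from Section~4: Proof of Lemma~\ref{lem:cuts}}\label{app:cuts}

By~\eqref{eq:pi}, $H^*$ crosses each level set of $\pi$ at most once. The algorithm does not know these sets. We replace many of them by nested sets with short descriptions.

\paragraph*{The family.}
A \emph{ball} is a set $B(p,r):=\{v\in V: d(p,v)\le r\}$; there are at most $|V|^2$ distinct balls. Fix a nearest terminal $\nu(v)$ for each $v\in V$. Fix also a minimum spanning tree $R$ of the complete graph on $X$ with lengths $d$. Its length is at most $\OPT$.

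Let $\cC$ consist of all $s$-$t$ cuts that are Boolean combinations of at most $K(K^2+2)$ balls and one set $\nu^{-1}(X')$, where $X'\subseteq X$ is left by at most $K$ edges of $R$. For fixed $K$, this family can be listed in polynomial time. The rest of the proof is analysis only.

\paragraph*{Good levels.}
Cut $H^*$ into segments at every visit to a terminal. For a segment $\gamma$, let $\ell_\gamma$ be its cost and let $r_\gamma:=\ell_\gamma/K^2$. Let $I_\gamma$ be the closed interval between the $\pi$-values of its ends. By~\eqref{eq:pi}, $I_\gamma$ has length at most $\ell_\gamma$, and these intervals tile $[0,\Delta]$ in order.

A level $\theta\in[0,\Delta]\setminus\pi(V)$ lies in the interior of exactly one interval $I_\gamma$. Its \emph{window} is $[\theta-2r_\gamma,\theta+2r_\gamma]$. Call a segment $\gamma'$ \emph{near} $\theta$ if $\mathrm{dist}(\theta,I_{\gamma'})\le2\ell_{\gamma'}$, and \emph{far} otherwise. Call $\theta$ \emph{good} if the following hold.
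\begin{enumerate}
\item[(a)] At most $K$ edges of $R$ leave $X_\theta:=\{u\in X:\pi(u)<\theta\}$.
\item[(b)] For every segment $\gamma'$, both endpoints of $I_{\gamma'}$ are at distance more than $3\ell_{\gamma'}/K$ from $\theta$.
\item[(c)] At most $K$ segments are near $\theta$.
\item[(d)] The steps of $\gamma$ with both $\pi$-values in the window cost at most $\ell_\gamma/K$ in total.
\end{enumerate}

An edge $uu'$ of $R$ leaves $X_\theta$ for a set of levels of measure at most $d(u,u')$. By Markov's inequality, (a) fails on measure at most $\OPT/K$. Condition (b) fails on measure at most $12\,\OPT/K$. A segment $\gamma'$ is near a set of levels of measure at most $5\ell_{\gamma'}$, so (c) fails on measure at most $5\,\OPT/K$. Each step of $\gamma$ is counted in (d) for a set of levels of measure at most $4r_\gamma$. So (d) fails on measure at most $4r_\gamma\ell_\gamma/(\ell_\gamma/K)=4\ell_\gamma/K$ within $I_\gamma$, and at most $4\,\OPT/K$ overall.

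\emph{Select} every segment $\gamma$ for which $I_\gamma$ contains a good level, and fix one such level $\theta_\gamma$. The bounds above give
\begin{equation}\label{eq:selected}
\sum_{\gamma\text{ selected}}\ell_\gamma\ \ge\ \Delta-\frac{22}K\OPT.
\end{equation}

\paragraph*{Balls and labels.}
For every segment $\gamma$, choose at most $K^2+1$ of its vertices greedily along $\gamma$, so that the balls of radius $r_\gamma$ around them cover $\gamma$. These are the \emph{net balls} of $\gamma$.

A selected segment $\gamma$ also has a \emph{core} $Z_\gamma$. By (b) and~\eqref{eq:pi}, the visits of $H^*$ with $\pi$-value in the window of $\theta_\gamma$ form a subwalk of $\gamma$. If there are no such visits, let $Z_\gamma:=\emptyset$. Otherwise, pick a vertex $p_\gamma$ of this subwalk and let $Z_\gamma:=B(p_\gamma,\ell_\gamma/K)$. By (d), the core contains the whole subwalk. For $v\in Z_\gamma$ we have
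\begin{equation}\label{eq:core}
|\pi(v)-\theta_\gamma|\le2r_\gamma+\ell_\gamma/K\le2\ell_\gamma/K,
\end{equation}
so $\pi(v)$ is in the interior of $I_\gamma$ by (b). Hence the cores are pairwise disjoint, they contain no terminal, and $Z_\gamma$ meets no segment other than $\gamma$. The \emph{balls of $\gamma$} are its net balls and its core, if it has one.

A core $Z_\gamma$ \emph{offers} the value $\theta_\gamma$ to its vertices. A net ball with center $p$ offers the value $\pi(p)$. Define a label $\varphi(v)$ for each $v\in V$ as follows.
\begin{itemize}
\item If $v$ lies in a core, $\varphi(v)$ is the value offered by that core.
\item Otherwise, if $v$ lies in a net ball, $\varphi(v)$ is the least value offered to $v$.
\item Otherwise, $\varphi(v):=\pi(\nu(v))$.
\end{itemize}
For each selected $\gamma$, put
\[
C_\gamma^-:=\{v:\varphi(v)<\theta_\gamma\},\qquad C_\gamma^+:=\{v:\varphi(v)\le\theta_\gamma\}=C_\gamma^-\cup Z_\gamma.
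\]
These sets are all level sets of $\varphi$, so they form a chain.

\paragraph*{The cuts belong to $\cC$.}
Fix a selected $\gamma$ and write $\theta:=\theta_\gamma$. Call $v$ \emph{clear} if $v\notin Z_\gamma$ and $\pi(v)$ is outside the window of $\theta$.

Suppose that $v$ lies in a ball of a segment $\gamma'\ne\gamma$. Applying (b) to both $\gamma$ and $\gamma'$ gives
\[
g:=\mathrm{dist}(\theta,I_{\gamma'})>3\max\{\ell_\gamma,\ell_{\gamma'}\}/K.
\]
The value offered by this ball lies in $I_{\gamma'}$, and $\pi(v)$ is within $r_{\gamma'}\le g/6$ of $I_{\gamma'}$. So the two are on the same side of $\theta$. Moreover $|\pi(v)-\theta|\ge5g/6>2\ell_\gamma/K$, so $v$ is clear by~\eqref{eq:core}. A net ball of $\gamma$ itself offers a value within $r_\gamma$ of $\pi(v)$. We conclude that \emph{all values offered to a clear vertex $v$ are on the same side of $\theta$ as $\pi(v)$}.

Every vertex of $H^*$ outside $Z_\gamma$ is clear and lies in a net ball. Therefore
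\begin{equation}\label{eq:trace}
\varphi(v)\text{ and }\pi(v)\text{ are on the same side of }\theta\text{, for every vertex $v\notin Z_\gamma$ of }H^*.
\end{equation}
In particular, $C_\gamma^-$ and $C_\gamma^+$ are $s$-$t$ cuts.

Now suppose that $v$ lies in a ball of a far segment $\gamma'$. Then $v$ is clear, and $d(v,\nu(v))\le\ell_{\gamma'}/2+\ell_{\gamma'}/K\le\ell_{\gamma'}$. So $\pi(\nu(v))$ is within $r_{\gamma'}+\ell_{\gamma'}\le2\ell_{\gamma'}$ of $I_{\gamma'}$, and it too is on the same side of $\theta$ as $\pi(v)$. Hence the sign of $\varphi(v)-\theta$ does not change, for any $v$, if the balls of far segments are ignored in the definition of $\varphi$.

This sign is therefore determined by which balls of near segments contain $v$ and by whether $\nu(v)\in X_\theta$. By (c) there are at most $K(K^2+2)$ such balls. Together with (a), this shows that $C_\gamma^-,C_\gamma^+\in\cC$.

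\paragraph*{The optimal tour.}
For each selected $\gamma$ with $Z_\gamma\ne\emptyset$, let $a$ and $a'$ be the first and the last visit of $\gamma$ to $Z_\gamma$. Replace the subwalk between them by a shortest simple $a$-$a'$ path in $G[Z_\gamma]$. Shortest paths from the center of a ball stay inside the ball, so the new path costs at most $d(a,p_\gamma)+d(p_\gamma,a')$. The old subwalk passes through $p_\gamma$, so it costs at least this much.

No visit to a terminal is lost. Degrees outside the cores do not increase, and each vertex of a core is a non-terminal that now has degree at most $2\le b_v$. So the resulting tour $H'$ is feasible and optimal.

Fix a selected $\gamma$. The vertices of $H^*$ before its first visit to $Z_\gamma$ have $\pi$-values below the window, and those after its last visit have $\pi$-values above it. If $Z_\gamma=\emptyset$, a single step of $\gamma$ jumps over the window. The cores of earlier segments have labels below $\theta_\gamma$, and those of later segments have labels above it. By~\eqref{eq:trace}, $H'$ thus stays in $C_\gamma^-$, then in $Z_\gamma$ if this is nonempty, and then outside $C_\gamma^+$. So it crosses each of the two cuts exactly once.

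The tour $H'$ visits every part of the chain formed by the distinct cuts $C_\gamma^\pm$. Indeed, it visits $s$, $t$, every nonempty core, and a terminal between any two selected segments. Hence these cuts and their crossing edges form a chain decomposition that $H'$ follows.

Finally, consider the portion of $H'$ from its last vertex in $C_\gamma^-$ to its first vertex outside $C_\gamma^+$. It consists of one link, or of two links and a subwalk in the part $Z_\gamma$, which is disjoint from $X$. Its ends lie on opposite sides of the window, so by~\eqref{eq:pi} it costs at least $4r_\gamma=4\ell_\gamma/K^2$. The portions for different selected segments share no step. Summing over them and using~\eqref{eq:selected} proves Lemma~\ref{lem:cuts}.\qed

\end{document}
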